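\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\Large\bf M\"untz transforms of Brownian motion\\ by orthogonal projection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
{\small\sc ABSTRACT}\\
\vspace{4mm}
\begin{minipage}{12cm}
Alili and Wu determined the sequences of exponents for which a M\"untz
transform of Brownian motion exists, and those for which it yields a
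semimartingale in the original filtration. We give a short real-variable
proof of both criteria. The kernel of the transform is obtained by
projecting a single function on the orthogonal complement of the M\"untz
space. Finite and infinite orders are treated together, without Fourier
transforms, Hardy spaces, M\"untz-Legendre polynomials or Knight's theorem.
\end{minipage}
\end{center}

\vspace{5mm}

\section{Introduction}

A nonanticipative linear transform of a Brownian motion can be a Brownian
motion and still generate a strictly smaller filtration. The first examples
are due to L\'evy \cite{Levy}; systematic studies include (\cite{HHM97},
\cite{JY}). Alili and Wu \cite{AW} settled the case where the lost
information consists of Wiener integrals of powers of time. The purpose of
this note is to prove their results by an elementary Hilbert space argument.

We begin with the notation. Let $B$ be a standard Brownian motion with
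completed filtration $\mathcal F^B$. Let $\Lambda=(\lambda_j)$ be a finite
or infinite sequence of distinct reals greater than $-1/2$, and put
$p_j=\lambda_j+1/2$. With $\Span$ always denoting the closed linear span,
set $H_t(X)=\Span\{X_s,\ s\le t\}$ for a process $X$, and
\[
G_t=\Span\Big\{\int_0^t s^{\lambda}\,dB_s,\ \lambda\in\Lambda\Big\}.
\]
Every $h\in L^2[0,1]$ defines a transform
\begin{equation}\label{T}
T(B)_t=\int_0^t h(s/t)\,dB_s,\qquad t>0;
\end{equation}
in \cite{AW} the kernel is written $\rho(t/s)$, so that $\rho(x)=h(1/x)$.
We call $T$ a \emph{M\"untz transform} for $\Lambda$ if $T(B)$ has a version
which is a standard Brownian motion (this is the version we use) and
\begin{equation}\label{dec}
H_t(B)=H_t(T(B))\oplus G_t,\qquad t>0,
\end{equation}
the sum being orthogonal. Its order is the number of terms of $\Lambda$.

The main result of \cite{AW}, stated there as Theorems 3.1 and 3.2, has two
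parts. First, a M\"untz transform exists exactly when the M\"untz-Sz\'asz
condition
\begin{equation}\label{MS}
\sum_j\frac{p_j}{p_j^2+1}<\infty
\end{equation}
holds. Second, there is one for which $T(B)$ is an
$\mathcal F^B$-semimartingale exactly when
\begin{equation}\label{sum}
\sum_j p_j<\infty .
\end{equation}
Alili and Wu attribute most of the first part to (\cite{HHM00}, \cite{JY}).
The obstruction caused by unbounded exponents in the second part comes from
(\cite{EO}, \cite{HM}). Later examples of infinite order are given in
\cite{Wu}.

The proof in \cite{AW} passes to stationary processes, where the kernel is
obtained by Fourier inversion from an infinite Blaschke product. In that
approach (\ref{dec}) rests on factorization in the Hardy space $H^2$; see
\cite{FL} for the correspondence between M\"untz spaces and subspaces of
$H^2$. The semimartingale criterion needs more: the theory of finite order,
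which uses the self-reproducing kernels of \cite{FWY} and a differential
equation of order $n$; the M\"untz-Legendre polynomials; convergence of
Blaschke products on the boundary; and Knight's description \cite{Knight} of
the moving averages which are semimartingales.

None of these is needed below. If $0\notin\Lambda$, the transform is simply
the normalized regression residual
\begin{equation}\label{res}
T(B)_t=\frac{B_t-\E[B_t\mid G_t]}{\delta},\qquad
\delta:=\prod_{j:\,\lambda_j\ne0}\frac{|\lambda_j|}{\lambda_j+1}.
\end{equation}
If $0\in\Lambda$, one regresses $\int_0^t\log s\,dB_s$ instead of $B_t$.
A single scaling identity, (\ref{key}) below, shows that this is a Brownian
motion, and also leads to (\ref{dec}) and to uniqueness up to sign. The
semimartingale property turns out to be equivalent to the existence of
$K\in L^2[0,1]$ with
\begin{equation}\label{mom}
\int_0^1K(x)\,x^{\lambda}\,dx=1\qquad\text{for all }\lambda\in\Lambda .
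\end{equation}
Conditions (\ref{MS}) and (\ref{sum}) then both come from partial fractions.
We use only Weierstrass' approximation theorem, Lebesgue's differentiation
theorem and textbook facts on Gaussian variables and It\^o calculus. Even
the M\"untz-Sz\'asz theorem is proved on the way.

Several ingredients are borrowed. Projecting the constant function on an
invariant subspace is the classical way to prove Beurling's theorem
(\cite{Beurling}, \cite{Helson}). The closest work is Section 7 of Agler and
McCarthy \cite{AM}. They use the same vector of $L^2[0,1]$ as we do,
logarithm included, to generate invariant subspaces of the adjoint Hardy
operator, by means of the Wold decomposition. Our point is that the dilates
of this vector have the Brownian covariance. We prove their completeness
with the symmetry that underlies Watson's transforms \cite{Watson}.
Expansion (\ref{pf}), the limit of the polynomials $K_n$ and the use of
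Hardy's inequality are taken from \cite{AW}, and the distance formula
(\ref{dist}) is classical, see \cite{BE}. Finally, the proof of Theorem
\ref{semi} begins by checking directly a special case of Stricker's theorem
\cite{Stricker} that the canonical decomposition of a Gaussian
semimartingale is Gaussian.

\section{M\"untz spaces and construction of the transforms}

We view $L^2[0,1]$ as the subspace of the real space $L^2(\R_+)$ made of the
functions vanishing beyond $1$. The symbols $1$, $x^\lambda$ and $\log x$
denote elements of this subspace. Put
\[
M_n=\Span\{x^{\lambda_j},\ j\le n\},\quad
M=\Span\{x^\lambda,\ \lambda\in\Lambda\},\quad N=L^2[0,1]\ominus M,
\]
and let $Q$ be the orthogonal projection on $N$. The function to be
projected is
\[
\varphi=1\quad\text{if }0\notin\Lambda,\qquad
\varphi=\log x\quad\text{if }0\in\Lambda .
\]
For finite $n$, define as in \cite{AW}
\[
K_n(x)=\sum_{j=1}^n a_{j,n}x^{\lambda_j},\qquad
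a_{j,n}=\frac{\prod_{l\le n}(\lambda_j+\lambda_l+1)}
{\prod_{l\le n,\ l\ne j}(\lambda_j-\lambda_l)} .
\]
The first proposition translates the two conditions on $\Lambda$ into
properties of $M$.

\begin{Proposition}\label{frac}
1) The system (\ref{mom}) has a solution in $L^2[0,1]$ if and only if
(\ref{sum}) holds. In that case it has a solution $K\in M$, namely $K_n$ if
$\Lambda$ has $n$ terms, and $\lim K_n$ if $\Lambda$ is infinite.

2) We have $\|Q\varphi\|=\delta$. If (\ref{MS}) holds then $\delta>0$, and
if it fails then $N=\{0\}$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{frac}]
Since $\ip{x^\lambda}{x^z}=1/(z+\lambda+1)$, expansion in partial fractions
gives, for $z>-1/2$,
\begin{equation}\label{pf}
b_n(z):=\prod_{j=1}^n\frac{z-\lambda_j}{z+\lambda_j+1}
=1-\sum_{j=1}^n\frac{a_{j,n}}{z+\lambda_j+1}=1-\ip{K_n}{x^z}.
\end{equation}

1) Taking $z=\lambda_j$ shows that $K_n$ satisfies the first $n$ equations
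of (\ref{mom}). Hence $K_n$ is the projection on $M_n$ of every function
that satisfies them, and
\[
\|K_n\|^2=\sum_{j\le n}a_{j,n}=2\sum_{j\le n}p_j ,
\]
where the last equality compares the coefficients of $1/z$ in (\ref{pf}) as
$z\to\infty$. So a solution $K$ of (\ref{mom}) forces
$2\sum p_j\le\|K\|^2$. Conversely,
$\|K_n-K_m\|^2=2\sum_{m<j\le n}p_j$ for $m<n$, by Pythagoras' theorem. Under
(\ref{sum}) the sequence $(K_n)$ therefore stops at, or converges to, a
solution lying in $M$.

2) Let $\mu>-1/2$ differ from $\lambda_1,\dots,\lambda_n$. As
$b_n(\mu)b_n(-\mu-1)=1$, another expansion in partial fractions provides
$P\in M_n$ such that
\[
\frac{b_n(\mu)\,b_n(z)}{z+\mu+1}=\ip{x^\mu-P}{x^z},\qquad z>-1/2 .
\]
The values $z=\lambda_j$ show that $x^\mu-P\perp M_n$, and then $z=\mu$
gives
\begin{equation}\label{dist}
\dist(x^\mu,M_n)=\frac1{\sqrt{2\mu+1}}
\prod_{j=1}^n\frac{|\mu-\lambda_j|}{\mu+\lambda_j+1}.
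\end{equation}
If $0\notin\Lambda$, put $\mu=0$. If $0\in\Lambda$, take $n$ so large that
$1\in M_n$, divide by $\mu$ and let $\mu\downarrow0$, noting that
$(x^\mu-1)/\mu\to\log x$ in $L^2[0,1]$. In both cases, letting $n$ increase
gives $\dist(\varphi,M)=\delta$.

With $q=\mu+1/2$, the $j$th factor in (\ref{dist}) is
$1-2(q\wedge p_j)/(q+p_j)$. The ratio of $(q\wedge p)/(q+p)$ to $p/(p^2+1)$
stays between two positive constants for $p>0$. So the product of all the
nonzero factors is positive if and only if (\ref{MS}) holds. If it holds,
the case $\mu=0$ gives $\delta>0$. If it fails, $M$ contains every power
$x^\mu$, and $N=\{0\}$ by Weierstrass' theorem.
\end{proof}

For $t>0$ let $D_tf(x)=f(x/t)$, so that $\ip{D_tf}{D_tg}=t\ip fg$ on
$L^2(\R_+)$. The Wiener integral is an isometry which sends $D_th$ to
$T(B)_t$, $D_tM$ onto $G_t$ and $D_tL^2[0,1]$ onto $H_t(B)$. By scaling,
(\ref{T}) is thus a M\"untz transform if and only if
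\begin{itemize}
\item[(a)] $\ip{D_th}{h}=t$ for $0<t\le1$;
\item[(b)] $\Span\{D_th,\ 0<t\le1\}=N$.
\end{itemize}
Indeed, (a) says that $\ip{D_sh}{D_th}=s\wedge t$ for all $s,t>0$, and (b)
is (\ref{dec}).

\begin{Theorem}\label{proj}
Under (\ref{MS}), the function $h=Q\varphi/\delta$ defines a M\"untz
transform $T$. The only other M\"untz transform for $\Lambda$ is $-T$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{proj}]
Let $f\in N$ and $0<t\le1$. For $g\in L^2[0,1]$ we have
$\ip{D_tf}{g}=t\int_0^1f(x)g(tx)\,dx$. The choice $g=x^{\lambda_j}$ shows
that $D_tf\in N$. The choice $g=\varphi$ gives
$\ip{D_tf}{\varphi}=t\ip f\varphi$, because $\varphi(tx)-\varphi(x)$ belongs
to $M$ in both cases. Since $\varphi-\delta h\in M$, we obtain
\begin{equation}\label{key}
\ip{D_tf}{h}=t\,\ip fh,\qquad f\in N,\quad 0<t\le1 .
\end{equation}
Taking $f=h$, which is a unit vector, proves (a).

We turn to (b). We have seen that $D_th\in N$ for $t\le1$. Suppose that
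$f\in N$ is orthogonal to all these functions. Then (\ref{key}) gives
\[
\ip{f}{D_{1/t}h}=t^{-1}\ip{D_tf}{h}=\ip fh=0,\qquad 0<t\le1,
\]
so $f\perp D_th$ for every $t>0$. It is therefore enough to show that
$\{D_th,\ t>0\}$ is total in $L^2(\R_+)$. The map $Jg(x)=g(1/x)/x$ is
unitary on this space. By (a), the rule $U\mathbf 1_{[0,t]}=JD_th$ extends
to a linear isometry $U$ of $L^2(\R_+)$ into itself. Now
\[
\ip{U\mathbf 1_{[0,t]}}{\mathbf 1_{[0,s]}}=\int_0^{st}h(1/y)\,\frac{dy}y
\]
is symmetric in $s$ and $t$. Hence $U=U^*$ and $U^2=U^*U=I$. In particular
$U$ is onto, which is the required totality.

Lastly, let $g$ also satisfy (a) and (b), and put $c=\ip gh$. Then $g\in N$,
and (\ref{key}) gives $\ip{D_tg}{h-cg}=tc-ct=0$ for $t\le1$. By (b) for $g$,
the element $h-cg$ of $N$ vanishes. Both $g$ and $h$ have norm one, so
$g=\pm h$.
\end{proof}

Formula (\ref{res}) is the image of $D_th=D_tQ\varphi/\delta$ under the
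Wiener integral. We next put $T$ in Volterra form. When $\Lambda$ has $n$
terms, so that $K=K_n$, the following statement is Theorem 2.1 of \cite{AW}.

\begin{Proposition}\label{volt}
Assume (\ref{sum}), and let $K\in M$ be as in Proposition \ref{frac}. Then
the transform of Theorem \ref{proj} satisfies, for one choice of the sign,
\begin{equation}\label{V}
\pm T(B)_t=B_t-\int_0^t\frac{ds}{s}\int_0^sK(v/s)\,dB_v,\qquad t>0,
\end{equation}
the outer integral being absolutely convergent. The corresponding kernel is
$\pm h(x)=1-\int_x^1K(r)\,dr/r$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{volt}]
For $f\in L^2[0,1]$ and $0<x\le1$ put
\[
Rf(x)=\int_x^1f(r)\,\frac{dr}r=\int_0^1D_sf(x)\,\frac{ds}s .
\]
The second expression gives Hardy's inequality $\|Rf\|\le2\|f\|$, as well as
$\ip{Rf}{x^\lambda}=\ip f{x^\lambda}/(\lambda+1)$. Thus (\ref{mom}) says
that $1-RK\in N$. On the other hand, $Rx^\lambda=(1-x^\lambda)/\lambda$ for
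$\lambda\ne0$, and $R1=-\log x$. So the closed subspace $M+\R\varphi$
contains $1$ and $RM$, and hence $1-RK$. Applying $Q$, we get $1-RK=ch$ for
some real $c$. Therefore
\[
c\,D_th=\mathbf 1_{[0,t]}-\int_0^tD_sK\,\frac{ds}s,
\qquad\text{with}\quad\int_0^t\|D_sK\|\,\frac{ds}s=2\sqrt t\,\|K\|<\infty .
\]
Taking Wiener integrals and using the stochastic Fubini theorem gives
(\ref{V}) with $c\,T(B)_t$ on the left. The two sides have quadratic
variations $c^2t$ and $t$, so $c=\pm1$.
\end{proof}

\section{Connection to stationary processes and semimartingales}

The existence criterion is also stated in \cite{AW} in a stationary form,
which we recall. Let $W$ be the Brownian motion indexed by $\R$ whose
increments are determined by
\begin{equation}\label{W}
\int_0^\infty f(s)\,dB_s=\int_\R e^{r/2}f(e^r)\,dW_r,\qquad f\in L^2(\R_+),
\end{equation}
and let $\mathcal H_u(W)$ be the closed span of its increments before time
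$u$. To $\eta\in L^2(\R_+)$ corresponds the moving average
$S(W)_u=\int_{-\infty}^u\eta(u-r)\,dW_r$. By an Ornstein-Uhlenbeck process
we mean a centered Gaussian process with covariance $e^{-|u-v|/2}$.

\begin{Theorem}\label{exist}
Each of these three statements implies the other two.
\begin{itemize}
\item[(i)] Condition (\ref{MS}) holds.
\item[(ii)] Some moving average $S(W)$ is an Ornstein-Uhlenbeck process such
that, for every real $u$,
\[
\mathcal H_u(W)=H_u(S(W))\oplus
\Span\Big\{\int_{-\infty}^ue^{p_jr}\,dW_r,\ j=1,2,\dots\Big\}.
\]
\item[(iii)] There is a M\"untz transform for $\Lambda$.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{exist}]
Theorem \ref{proj} shows that (i) implies (iii). Under (iii), the function
$h$ is a unit vector of $N$, so (i) holds by Proposition \ref{frac}.

The equivalence of (ii) and (iii) is a change of variables. The formula
$\eta(u)=e^{-u/2}h(e^{-u})$ is a bijection between $L^2[0,1]$ and
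$L^2(\R_+)$. With $t=e^u$, (\ref{W}) gives
\[
S(W)_u=\frac{T(B)_t}{\sqrt t},\qquad \mathcal H_u(W)=H_t(B),\qquad
\int_{-\infty}^ue^{p_jr}\,dW_r=\int_0^ts^{\lambda_j}\,dB_s .
\]
So the two decompositions coincide, and $S(W)$ has covariance
$e^{-|u-v|/2}$ exactly when $T(B)$ has covariance $s\wedge t$.
\end{proof}

For the second criterion we need two standard facts, found in Chapters IV
and V of \cite{RY}. Every $\mathcal F^B$-local martingale starting from $0$
is of the form $\int_0^\cdot\theta_s\,dB_s$ with $\theta$ predictable. For a
continuous semimartingale $X$, the sums $\sum_k\Delta_kX\,\Delta_kB$ of
products of increments along partitions of $[0,t]$ converge in probability
to the bracket $[X,B]_t$ as the mesh tends to $0$.

\begin{Theorem}\label{semi}
There is a M\"untz transform $T$ for $\Lambda$ such that $T(B)$ is an
$\mathcal F^B$-semimartingale if and only if $\sum_jp_j<\infty$, that is, if
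and only if $\Lambda$ is bounded and (\ref{MS}) holds.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{semi}]
The two forms of the condition are clearly equivalent, and Proposition
\ref{volt} proves sufficiency. Conversely, suppose that $X=T(B)$ is an
$\mathcal F^B$-semimartingale, and write
\[
X_t=\int_0^t\theta_s\,dB_s+A_t
\]
with $A$ continuous and of finite variation. As $X$ is a Brownian motion,
its quadratic variation is $t$, so $\theta^2=1$ a.e. We shall obtain a
solution of (\ref{mom}) from the derivative of $A$.

First, $\theta$ is deterministic. Along a partition of $[0,t]$, put
$Y_k=\Delta_kX\,\Delta_kB$. The formula for fourth Gaussian moments reads
\begin{align*}
\Cov(Y_k,Y_l)={}&\E[\Delta_kX\,\Delta_lX]\;\E[\Delta_kB\,\Delta_lB]\\
&+\E[\Delta_kX\,\Delta_lB]\;\E[\Delta_kB\,\Delta_lX].
\end{align*}
This vanishes for $k<l$, since $\Delta_lB$ is independent of the past, and
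it is at most $2(\Delta_kt)^2$ for $k=l$. The variance of $\sum_kY_k$ thus
tends to $0$ with the mesh, and the limit $[X,B]_t=\int_0^t\theta_s\,ds$ is
a.s.\ constant for each $t$. We may therefore take $\theta$ deterministic,
and then $A_t\in H_t(B)$ for all $t$.

By the theorems of Lebesgue and Fubini, we can fix $t>0$ at which $A$ is
a.s.\ differentiable and $\int_0^\cdot\theta_s\,ds$ has derivative
$\theta_t=\pm1$. The left difference quotients of $A$ at $t$ lie in the
Gaussian space $H_t(B)$, where almost sure convergence implies convergence
in $L^2$. So they converge in $L^2$ to $\int_0^tg(v)\,dB_v$ for some
$g\in L^2[0,t]$. For $\lambda\in\Lambda$ and $s\le t$, the relation
$X_s\in H_s(B)\ominus G_s$ gives
\[
\E\Big[A_s\int_0^tv^\lambda\,dB_v\Big]=-\int_0^s\theta_v\,v^\lambda\,dv .
\]
Differentiating from the left at $s=t$, we find
$\int_0^tg(v)v^\lambda\,dv=-\theta_t\,t^\lambda$. Hence
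$K(x)=-\theta_t\,t\,g(tx)$ solves (\ref{mom}), and Proposition \ref{frac}
yields $\sum_jp_j<\infty$.
\end{proof}

\begin{Remark}
The proof of necessity used neither the homogeneity of the kernel nor the
full strength of (\ref{dec}). It shows that if $\sum_jp_j=\infty$, then no
Brownian motion $X$ with $X_t\in H_t(B)\ominus G_t$ for all $t$ is an
$\mathcal F^B$-semimartingale.
\end{Remark}

\begin{Example}
For $\Lambda=\{0\}$ we get $h=1+\log x$, which is the familiar transform
$B_t-\int_0^tB_s\,ds/s$. For $\Lambda=\{1,2\}$ we get $\delta=1/3$ and
$h=3-12x+10x^2$, one of L\'evy's kernels. For $\lambda_j=j(j+2)$, $j\ge1$,
the product in (\ref{res}) telescopes to $1/2$. In this case
$2(B_t-\E[B_t\mid G_t])$ is a standard Brownian motion which satisfies
(\ref{dec}) and is not an $\mathcal F^B$-semimartingale.
\end{Example}

\end{document}
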